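\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\define}{\textbf}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cont}{Cont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Arc-space bases for equivariant cohomology]{An elementary proof of the arc-space basis theorem in equivariant cohomology}
\author{Claude}
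\date{Autonomous unpublished manuscript}
\subjclass[2020]{55N91, 14E18}

\begin{abstract}
Anderson and Stapledon showed that an equivariant affine paving of the arc space of a smooth $G$-variety $X$ yields a $\Z$-basis of $H_G^*X$. We give a short proof whose main tools are the Jordan decomposition, the matrix logarithm and the Gysin sequence. The key observation is that a semisimple element fixing a jet can be extended, together with the jet, one order at a time. Independently, we obtain their two theorems on products of classes from a single flat degeneration, under weaker hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose a linear algebraic group $G$ acts on a smooth complex variety $X$. The ring $H_G^*X$ is usually nonzero in infinitely many degrees, so invariant subvarieties of $X$ are too few to span it. The arc space $J_\infty X$ has the same equivariant cohomology, and it has invariant subvarieties of every codimension. Anderson and Stapledon \cite[Theorem~5.7]{AS} proved that these can supply a basis. The purpose of this article is to give a simpler proof of their theorem.

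\bigskip\noindent{\bf Theorem~\ref{t:basis}.} {\em
Let $D\subset X$ be a nowhere dense invariant closed subset, and assume that every point outside $D$ has unipotent stabilizer in $G$. For any equivariant affine paving $\{U_j\}$ of $J_\infty X\setminus J_\infty D$ (Definition~\ref{d:paving}), the classes $[\overline{U}_j]$ form a $\Z$-basis of $H_G^*X$.}
\bigskip

As in \cite{AS}, we show that each cell has the equivariant cohomology $\Z$, and then attach the cells one by one. The work lies in the three facts that make this possible, and we prove each directly.

The first and main fact is that the jets in a cell have unipotent stabilizers. The proof in \cite[\S4]{AS} identifies the maximal tori of the jet group $J_mG$, conjugates into one of them, passes to a compact subgroup, linearizes by the slice theorem, compares algebraic and analytic jets, and ends with a computation in coordinates. We replace all of this by the remark that a semisimple affine transformation has a fixed point. It lets us extend a jet fixed by a semisimple element to a fixed \emph{arc}, and to an arc the hypothesis on $X\setminus D$ applies at once (Proposition~\ref{p:stab}).

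The second fact is that a family of orbits with unipotent stabilizers has trivial equivariant cohomology. In \cite[Example~2.8]{AS} this rests on Meigniez's theorem on submersions with contractible fibers \cite{Mei}. We write down local trivializations instead (Lemma~\ref{l:bundle}).

The third fact is that the codimensions in the paving tend to infinity. For this, \cite{AS} quotes two results of Ein and Musta\c{t}\u{a} \cite[Propositions~5.11 and~5.12]{EM}. Only a special case is needed, and it has a proof of a few lines (Lemma~\ref{l:codim}).

Anderson and Stapledon also represent products of classes by contact loci, in two theorems with different proofs \cite[Theorems~6.1 and~7.3]{AS}. In \S\ref{s:mult} we deduce both from one degeneration. That section plays no part in the proof of Theorem~\ref{t:basis}.

We know of no proof of the basis theorem other than the original one. The closest later work we know is that of Satriano and Usatine \cite[Theorem~4.1]{SU}. For an arc of an Artin stack whose generic point has trivial stabilizer, they show that the stabilizers of its sufficiently high truncations are vector groups. Here the order of the jets is prescribed by the paving, and the generic stabilizer may be nontrivial. Our tools are classical. Lifting order by order is the mechanism behind the smoothness of fixed loci of linearly reductive groups \cite{Fog,Ive}, and Lemma~\ref{l:bundle} is a form of the familiar fact that a unipotent group in characteristic zero is parametrized by its Lie algebra.

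Sections~\ref{s:coh} and~\ref{s:arcs} list the standard facts we use and prove the lemma on codimensions. Stabilizers and orbits are treated in \S\ref{s:geom}, and the theorem is proved in \S\ref{s:basis}.

\medskip\noindent{\it Notation and conventions.}
Varieties are complex, separated, reduced and pure-dimensional. Points are $\C$-points, cohomology is integral, and $\codim\emptyset=\infty$. We fix a closed subgroup $G\subseteq GL_N$, a smooth $G$-variety $X$ of dimension $d$, and an invariant closed subset $D$ with $\dim D<d$. For irreducible $X$, the last condition holds as soon as a nonempty paving exists. For reducible $X$ it is tacit in \cite{AS}, where it enters through Lemma~3.1, and it cannot be omitted: take $G$ trivial, $X$ two points, and $D$ one of them. References to \cite{AS} follow the version dated August 3, 2011.

\section{Equivariant cohomology}\label{s:coh}

We write $H_G^*Y=H^*(\mathbb{E}G\times^GY)$, so that $H_G^*G=\Z$ for the translation action. We use three standard properties. Each is a fact about ordinary cohomology, applied to the mixing space or to its finite-dimensional approximations; see \cite{AF} and \cite[Appendix~B]{FulYT}. In the last two, $Y$ is a smooth $G$-variety.

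\begin{enumerate}
\item[(H1)] A $G$-map which is a fiber bundle with contractible fibers induces an isomorphism on $H_G^*$.

\item[(H2)] An invariant closed subvariety $Z\subseteq Y$ of codimension $c$ has a class $[Z]\in H_G^{2c}Y$, compatible with pullback by smooth $G$-maps. For any invariant closed subset $Z$ of codimension greater than $k$, the restriction $H_G^iY\to H_G^i(Y\setminus Z)$ is bijective for $i\le 2k$.

\item[(H3)] If $Z\subseteq Y$ is a smooth invariant closed subvariety of codimension $c$, there is an exact Gysin sequence
\[
\cdots\to H_G^{i-2c}Z\to H_G^iY\to H_G^i(Y\setminus Z)\to H_G^{i-2c+1}Z\to\cdots,
\]
in which $1\in H_G^0Z$ maps to $[Z]$.
\end{enumerate}

\section{Arc spaces and jet schemes}\label{s:arcs}

The points of $J_mX$ are the \define{$m$-jets} $\Spec\C[t]/(t^{m+1})\to X$. The points of $J_\infty X=\varprojlim J_mX$ are the \define{arcs} $\Spec\C[[t]]\to X$, and $\psi_m\colon J_\infty X\to J_mX$ is truncation. We need the following basic facts \cite[\S2]{EM}, \cite[\S1]{Mus}.

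\begin{enumerate}
\item[(J)] Jets and arcs lift uniquely along \'etale maps, once the base point is lifted. For smooth $X$, the map $J_{m+1}X\to J_mX$ is a Zariski-locally trivial bundle of $d$-dimensional affine spaces. A morphism of smooth varieties induces affine-linear maps between the fibers.
\end{enumerate}
In \'etale coordinates, the last assertion is Taylor's formula
\[
\varphi\bigl(x(t)+vt^{m+1}\bigr)\equiv\varphi(x(t))+d\varphi_{x(0)}(v)\,t^{m+1}\pmod{t^{m+2}}.
\]

A \define{closed cylinder} is a set $\psi_m^{-1}(S)$ with $S\subseteq J_mX$ closed, and similarly for locally closed cylinders. The closure, irreducible components and codimension of a cylinder are defined through those of $S$; by (J), they do not depend on $m$. By (J) and (H1), we may identify $H_G^*J_mX$ with $H_G^*X$. An invariant closed cylinder of pure codimension then has a class $[S]\in H_G^*X$, which is independent of $m$ by (H2).

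The next statement is known (cf.\ \cite[\S5]{EM}); we include a direct argument.

\begin{lemma}\label{l:codim}
If $Z_0\supseteq Z_1\supseteq\cdots$ are closed cylinders with $\bigcap_jZ_j\subseteq J_\infty D$, then $\codim Z_j\to\infty$.
\end{lemma}

\begin{proof}
Otherwise $\codim Z_j=c$ for all large $j$. For such $j$, the components of $Z_j$ of codimension $c$ form a decreasing sequence of nonempty finite sets, so one component lies in every $Z_j$. Hence $J_\infty D$ contains all arcs extending some $m$-jet $x$.

Choose an \'etale map $\varphi\colon V\to\A^d$ on a neighborhood of the base point of $x$, and a nonzero polynomial $h$ vanishing on $\varphi(V\cap D)$. Represent $\varphi\circ x$ by a vector $\gamma(t)$ of polynomials, and pick $v\in\C^d$ with $h(\gamma(1)+v)\ne0$. The polynomial $h(\gamma(t)+vt^{m+1})$ is then nonzero. So $\gamma(t)+vt^{m+1}$ lifts to an arc which extends $x$ and does not lie in $D$, a contradiction.
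\end{proof}

\section{Equivariant geometry of jet schemes}\label{s:geom}

The group $J_mG\subseteq GL_N(\C[t]/(t^{m+1}))\subseteq GL_{N(m+1)}$ is linear algebraic. It acts on $J_mX$, and it contains $G$ as the constant jets. Recall the Jordan decomposition \cite[Theorem~4.4]{Bor}: a linear algebraic group contains the semisimple and unipotent parts of its elements, and homomorphisms preserve these parts.

\begin{proposition}\label{p:stab}
Assume the points of $X\setminus D$ have unipotent stabilizers in $G$. If $x\in J_mX$ does not extend to an arc in $D$, then its stabilizer in $J_mG$ is unipotent.
\end{proposition}

\begin{proof}
It suffices to show that a semisimple element $g$ fixing $x$ is trivial.

We first extend $g$ and $x$ by one order. Let $F\subseteq J_{m+1}X$ be the fiber over $x$, and let $P\subseteq J_{m+1}G$ be the preimage of the stabilizer of $x$. Lift $g$ to $P$, and let $g'$ be the semisimple part of the lift; it still maps to $g$. By (J), applied to the action map $G\times X\to X$, the group $P$ acts on $F$ by affine transformations. In other words, it acts linearly on $\C^{d+1}$, preserving the hyperplane $F=\{z_0=1\}$. Being diagonalizable, $g'$ has an eigenvector $x'$ with $z_0=1$. The eigenvalue is $1$, since $g'$ preserves $F$. Thus $g'$ is a semisimple lift of $g$ fixing a lift $x'$ of $x$.

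Repeating this step gives arcs $\tilde g\in J_\infty G$ and $\tilde x\in J_\infty X$, extending $g$ and $x$, with $\tilde g\tilde x=\tilde x$. The pair $(\tilde g,\tilde x)$ is an arc in $\{(u,y)\in G\times X\mid uy=y\}$. By hypothesis, this set is covered by the two closed sets
\[
G\times D\qquad\text{and}\qquad\{u\in G\mid(u-1)^N=0\}\times X.
\]
Since $\Spec\C[[t]]$ is reduced and irreducible, the arc lies in one of them. The assumption on $x$ excludes the first, so $(\tilde g-1)^N=0$. Hence $g$ is unipotent as well as semisimple, and $g=1$.
\end{proof}

\begin{definition}[{\cite[Example~2.8]{AS}}]\label{d:family}
Let $\Gamma$ be a linear algebraic group. A $\Gamma$-variety $S$ is an \define{affine family of $\Gamma$-orbits} if it has a smooth invariant morphism $p\colon S\to\A^n$ with a section $s$, such that
\[
f\colon\Gamma\times\A^n\to S,\qquad f(g,a)=g\,s(a),
\]
is smooth and surjective.
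\end{definition}

\begin{lemma}\label{l:bundle}
If all stabilizers on such a family are unipotent, then $f$ is a fiber bundle with contractible fibers, in the complex topology.
\end{lemma}

\begin{proof}
Regard $\Gamma$ as a group of $M\times M$ matrices, and let $H_a$ be the stabilizer of $s(a)$. Since $H_a$ is unipotent, $\exp\colon\Lie H_a\to H_a$ is bijective, with inverse the polynomial $\log u=-\sum_{i=1}^M(1-u)^i/i$. (The polynomial curve $z\mapsto\exp(z\log u)$ lies in $H_a$ for $z\in\Z$, hence for all $z$, so $\log u\in\Lie H_a$.)

The fiber of $f$ through $(1,a)$ is $H_a\times\{a\}$. As $f$ is a submersion, the spaces $\Lie H_a=\ker df_{(1,a)}$ form a vector bundle $\hh$ on $\A^n$. For the same reason, $S$ is covered by open sets $O$ on which $f$ has a continuous section $y\mapsto(\sigma(y),p(y))$. The map
\[
(p^*\hh)|_O\to f^{-1}(O),\qquad(y,\xi)\mapsto\bigl(\sigma(y)\exp\xi,\;p(y)\bigr),
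\]
is a homeomorphism over $O$: its inverse sends $(g,a)$ to $\bigl(y,\log(\sigma(y)^{-1}g)\bigr)$, where $y=g\,s(a)$. So $f$ is locally a vector bundle.
\end{proof}

\section{Jet schemes and equivariant cohomology}\label{s:basis}

\begin{definition}\label{d:paving}
Let $J_\infty X=Z_0\supseteq Z_1\supseteq\cdots$ be a finite or infinite chain of $J_\infty G$-invariant closed cylinders with intersection $J_\infty D$. The differences $U_j=Z_j\setminus Z_{j+1}$ form an \define{equivariant affine paving} of $J_\infty X\setminus J_\infty D$ if each has the form $\psi_{m_j}^{-1}(S_j)$, where $S_j\subseteq J_{m_j}X$ is an affine family of $J_{m_j}G$-orbits.
\end{definition}

This is \cite[Definitions~5.4 and~5.6]{AS} with one requirement dropped: there, $S_j$ must also avoid the $m_j$-jets of each component of $D$.

\begin{theorem}\label{t:basis}
Assume the points of $X\setminus D$ have unipotent stabilizers in $G$, and let $\{U_j\}$ be an equivariant affine paving of $J_\infty X\setminus J_\infty D$. Then
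\[
H_G^*X=\bigoplus_j\Z\cdot[\overline{U}_j].
\]
\end{theorem}

\begin{proof}
Since $U_j$ misses $J_\infty D$, no jet in $S_j$ extends to an arc in $D$. By Proposition~\ref{p:stab}, Lemma~\ref{l:bundle} and (J), each of the $G$-maps
\[
\psi_m(U_j)\longrightarrow S_j\longleftarrow J_{m_j}G\times\A^n\longrightarrow G\qquad(m\ge m_j)
\]
is a composition of bundles with contractible fibers. So $\psi_m(U_j)$, which is smooth, has equivariant cohomology $H_G^*G=\Z$ by (H1).

Fix $k$. By Lemma~\ref{l:codim}, some $Z_r$ has codimension greater than $k$. (If the chain is finite, repeat its last term.) Take $m\ge m_0,\dots,m_{r-1}$, and consider the open sets
\[
Y_j=J_mX\setminus\psi_m(Z_j),\qquad0\le j\le r.
\]
We claim that the restrictions of $[\overline{U}_0],\dots,[\overline{U}_{j-1}]$ form a basis of $H_G^*Y_j$. This is clear for $Y_0=\emptyset$; assume it for some $j<r$. The subvariety $\psi_m(U_j)$ is closed in $Y_{j+1}$, with complement $Y_j$. Both $\psi_m(U_j)$ and $Y_j$ have equivariant cohomology only in even degrees, so the connecting maps in (H3) vanish, leaving
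\[
0\to\Z\cdot[\psi_m(U_j)]\to H_G^*Y_{j+1}\to H_G^*Y_j\to0.
\]
The free generator on the left is the restriction of $[\overline{U}_j]$. This proves the claim for $j+1$.

Finally, $H_G^*X=H_G^*J_mX\to H_G^*Y_r$ is bijective in degrees at most $2k$ by (H2), and the classes $[\overline{U}_j]$ with $j\ge r$ have degree greater than $2k$. The theorem therefore holds in degrees at most $2k$, and $k$ was arbitrary.
\end{proof}

\begin{example}
Let $\C^*$ scale $\A^1$, with $D=\{0\}$ and $Z_j=t^j\C[[t]]$. Then $S_j=\C^*t^j\subset J_j\A^1$ is a single orbit, with unipotent stabilizer $\{g\mid g(0)=1\}$. We get one generator of $H_{\C^*}^*\A^1$ in each even degree.
\end{example}

\section{Multiplication of classes}\label{s:mult}

Let $W_0\subseteq\cdots\subseteq W_m$ be invariant closed subvarieties of $X$, of codimensions $c_0,\dots,c_m$, and put $c=\sum c_k$. Let $C\subseteq J_mX$ be the closed subscheme of jets whose truncation to order $k$ lies in $J_kW_k$ for every $k$. If every $W_k$ equals $V$, then $C=J_mV$. In general, listing a chain $V_s\subseteq\cdots\subseteq V_1$ with $V_i$ repeated $m_i$ times gives the locus $\Cont^{\ge\lambda(\mathbf m)}(V_\bullet)$ of \cite[\S6]{AS}. We write $[C]$ for the class of the codimension $c$ components, counted with their multiplicities.

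\begin{theorem}\label{t:mult}
The equality $[C]=[W_0]\cdots[W_m]$ holds in $H_G^*X$ in either of the following cases:
\begin{enumerate}
\item[(a)] each $W_k$ is a local complete intersection, and $\codim C=c$;
\item[(b)] the singular locus of each $W_k$ has codimension greater than $c$ in $X$.
\end{enumerate}
\end{theorem}

Case (a) contains \cite[Theorem~6.1]{AS}, without the assumptions that $G$ be reductive, that $X^G$ be finite, that $H_G^*X\to H_G^*X^G$ be injective, or that the local equations be invariant. Case (b) is \cite[Theorem~7.3]{AS}, for arbitrary $G$. The family used below is a one-parameter slice of the spaces of multijets found in \cite{BD,KV}. The count of equations follows \cite[Proposition~6.5]{AS}, and the idea of comparing with the diagonal of $X^{m+1}$ comes from \cite[\S7]{AS}.

\begin{proof}
(a) Put $q_k=\prod_{0\le i<k}(t-i\eps)$ and $B_k=\Spec\C[\eps,t]/(q_{k+1})$. Then $B_0\subseteq\cdots\subseteq B_m$ are finite and flat over $\A^1=\Spec\C[\eps]$, and $q_0,\dots,q_k$ is a basis for the functions on $B_k$. Let $\JJ\to\A^1$ parametrize maps from the fibers of $B_m$ to $X$. For affine $X$ it is constructed just as $J_mX$ is, using the basis $q_i$ in place of $t^i$. In general, glue these schemes, for an affine cover of $X$, with $X^{m+1}\times(\A^1\setminus\{0\})$. By the valuative and infinitesimal criteria, $\JJ$ is separated and smooth over $\A^1$. Its fiber is $J_mX$ at $\eps=0$ and $X^{m+1}$ elsewhere.

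Let $\CC\subseteq\JJ$ be the invariant closed subscheme of maps sending $B_k$ into $W_k$ for all $k$. Its fiber at $0$ is $C$, and away from $0$ it is the constant family $W_0\times\cdots\times W_m$. We check that $\CC$ is flat near a point of $C$. We may assume $X$ is affine and the ideal of each $W_k$ has $c_k$ generators. Expand the pullback of such a generator $h$ under the universal map as $\sum h^{(i)}q_i$. Then $B_k$ maps into $W_k$ exactly when $h^{(0)}=\cdots=h^{(k)}=0$ for each $h$. All but the last of these equations follow from the condition on $B_{k-1}$, since $W_{k-1}\subseteq W_k$. So $\CC$ is cut out by $c$ equations. Together with $\eps$ they define $C$, which has codimension $c+1$ in the smooth variety $\JJ$, so these $c+1$ functions form a regular sequence. Hence $\eps$ is a nonzerodivisor on $\CC$, which gives flatness.

By flatness, $[\CC]\in H_G^{2c}\JJ$ restricts on each fiber of $\JJ$ to the class of the corresponding fiber of $\CC$ \cite[Lemma~1.7.2, Corollary~19.2]{FulIT}. Pull $[\CC]$ back along the inclusion $X\times\A^1\to\JJ$ of the constant maps. The result has the same restriction to $X\times\{0\}$ as to $X\times\{1\}$. The first restriction is the pullback of $[C]$ by the zero section, which is $[C]$ under our identification $H_G^*J_mX=H_G^*X$. The second is the pullback of $[W_0\times\cdots\times W_m]$ by the diagonal, which is the product $[W_0]\cdots[W_m]$.

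(b) By (H2), removing the singular loci from $X$ does not change $H_G^{2c}X$, and the jets removed have codimension greater than $c$. So we may assume each $W_k$ is smooth. In \'etale coordinates adapted to the chain, $C$ is defined by the vanishing of $c$ distinct jet coordinates, and (a) applies.
\end{proof}

\section{Final remarks}

The group $G$ is assumed connected in \cite{AS}, but none of the arguments above uses this.

Proposition~\ref{p:stab} implies \cite[Proposition~4.5]{AS}, because an arc in $D$ lies in a single component of $D$. Its proof avoids the compact subgroup whose use is discussed in \cite[Remark~4.6]{AS}. Like the proof of Lemma~\ref{l:codim}, it works unchanged for a smooth linear algebraic group over any algebraically closed field. In the proof of Theorem~\ref{t:basis}, the complex numbers are needed only for Lemma~\ref{l:bundle} and the facts of \S\ref{s:coh}.

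\begin{thebibliography}{99}

\bibitem{AF} D. Anderson and W. Fulton, \emph{Equivariant Cohomology in Algebraic Geometry}, Cambridge Stud. Adv. Math. 210, Cambridge Univ. Press, 2024.

\bibitem{AS} D. Anderson and A. Stapledon, \emph{Arc spaces and equivariant cohomology}, Transform. Groups 18 (2013), 931--969; arXiv:0910.2316.

\bibitem{BD} A. Beilinson and V. Drinfeld, \emph{Chiral Algebras}, Amer. Math. Soc. Colloq. Publ. 51, 2004.

\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem{EM} L. Ein and M. Musta\c{t}\u{a}, \emph{Jet schemes and singularities}, in Algebraic Geometry (Seattle 2005), Proc. Sympos. Pure Math. 80, Part 2, Amer. Math. Soc., 2009, 505--546.

\bibitem{Fog} J. Fogarty, \emph{Fixed point schemes}, Amer. J. Math. 95 (1973), 35--51.

\bibitem{FulYT} W. Fulton, \emph{Young Tableaux}, Cambridge Univ. Press, 1997.

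\bibitem{FulIT} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Ive} B. Iversen, \emph{A fixed point formula for action of tori on algebraic varieties}, Invent. Math. 16 (1972), 229--236.

\bibitem{KV} M. Kapranov and E. Vasserot, \emph{Vertex algebras and the formal loop space}, Publ. Math. Inst. Hautes \'Etudes Sci. 100 (2004), 209--269.

\bibitem{Mei} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002), 3771--3787.

\bibitem{Mus} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001), 397--424.

\bibitem{SU} M. Satriano and J. Usatine, \emph{A motivic change of variables formula for Artin stacks}, arXiv:2109.09800.

\end{thebibliography}

\end{document}
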